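\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of isometric sketching\\ under the Multiresolution Restricted Isometry Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Oymak, Recht and Soltanolkotabi: if a matrix nearly preserves the norms of sparse vectors at every sparsity level, then after its column signs are randomized it embeds any set with a distortion governed by the mean width. The original proof rests on the Krahmer--Ward theorem and on Talagrand's majorizing measure theorem. We use neither, and need no probabilistic tool beyond the inequalities of Jensen, Markov and Minkowski. We replace the random signs by sparse random variables, to which the hypothesis applies directly, and we chain along the points of the set nearest to noisy copies of a given point.
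\end{abstract}

\section{Introduction}
A linear \emph{sketch} of a set $\T\subset\R^n$ is its image under a matrix $A\in\R^{m\times n}$ with few rows. One would like the Euclidean norm $\norm{Ax}$ to be close to $\norm{x}$ for every $x\in\T$. For a set of $p$ points, Johnson and Lindenstrauss \cite{JL} showed that on the order of $\delta^{-2}\log p$ rows suffice for relative error $\delta$. For infinite sets, the role of $\sqrt{\log p}$ is played by the mean width.

\begin{definition}
The mean width and the radius of a nonempty bounded set $\T\subset\R^n$ are
\[
\omega(\T)=\E\sup_{x\in\T}\ip{g}{x}\qquad\text{and}\qquad \rad(\T)=\sup_{x\in\T}\norm{x},
\]
where $g$ is a standard Gaussian vector in $\R^n$.
\end{definition}

By a theorem of Gordon \cite{Gordon}, a normalized Gaussian matrix with on the order of $\delta^{-2}(1+\omega^2(\T))$ rows sketches a subset $\T$ of the sphere with error $\delta$. Gaussian matrices are expensive to store and apply, so it is natural to ask for the same guarantee from structured matrices. Many of these are known to act well on sparse vectors, that is, to have the Restricted Isometry Property (RIP). Krahmer and Ward \cite{KW} proved that an RIP matrix with random column signs sketches any finite set of suitable size. Oymak, Recht and Soltanolkotabi \cite{ORS} extended this to arbitrary sets, assuming RIP at all scales. Mendelson \cite{Men} and Bartl and Mendelson \cite{BM} later obtained refinements and variants.

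All three treatments of arbitrary sets use generic chaining along an optimal admissible sequence, and reach the mean width through the majorizing measure theorem \cite{Tal87,Tal14}. This paper proves the theorem of \cite{ORS}, over its whole range of parameters, from first principles. The starting point is that the even moments of a multilinear polynomial in random signs can only grow when the signs are replaced by sparse symmetric variables of the same variance. After this replacement the matrix only meets sparse vectors.

\section{Sketching sparse vectors at all scales}
We recall the hypothesis of \cite{ORS}. Throughout, $n\ge2$ and\footnote{For $n=1$ the list of levels in Definition \ref{def:mrip} is empty. One must then include the level $\ell=0$, which makes Theorem \ref{thm:main} immediate.}
\[
\phi(r)=\max(r,r^2),\qquad\text{so that}\qquad c\,\phi(r)\le\phi(cr)\le c^2\phi(r)\quad\text{for } r\ge0,\ c\ge1.
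\]
For a matrix, $\norm{\cdot}$ is the operator norm. A vector is $k$-sparse if it has at most $k$ nonzero entries, where $k$ need not be an integer.

\begin{definition}[Restricted Isometry Property]
A matrix $H\in\R^{m\times n}$ has RIP$(\delta,s)$ if $\bigl|\norm{Hx}^2-\norm{x}^2\bigr|\le\phi(\delta)\norm{x}^2$ for every $s$-sparse $x$.
\end{definition}

\begin{definition}[Multiresolution RIP \cite{ORS}]\label{def:mrip}
Let $\delta>0$ and $s\ge1$. The matrix $H$ has MRIP$(\delta,s)$ if it has RIP$(2^{\ell/2}\delta,2^\ell s)$ for $\ell=1,\dots,\lceil\log_2n\rceil$.
\end{definition}

We use this property only through the following consequence. With $\rho=\delta\sqrt{2/s}$,
\begin{equation}\label{eq:reg}
H\text{ has RIP}(\rho\sqrt k,k)\quad\text{for every }k\ge s.
\end{equation}
Indeed, the least $\ell\ge1$ with $2^\ell s\ge\min(k,n)$ satisfies $\ell\le\lceil\log_2n\rceil$ and $2^\ell s\le2k$. Equivalently, \eqref{eq:reg} says that every principal submatrix of $H^*H-I$ of order at most $k$ has norm at most $\phi(\rho\sqrt k)$.

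\section{From sparse vectors to arbitrary sets}
From now on $H$ is fixed and $A=HD$, where $D$ is diagonal with independent uniform signs $\varepsilon_1,\dots,\varepsilon_n$ on its diagonal. The following is the main theorem of \cite{ORS}.

\begin{theorem}[{\cite[Theorem 3.1]{ORS}}]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\delta,\eta>0$ and let $\T\subset\R^n$ satisfy $0<\rad(\T)<\infty$. If $H$ has MRIP$(\tilde\delta,s)$ with
\[
s=150(1+\eta)\qquad\text{and}\qquad\tilde\delta=\frac{\delta\cdot\rad(\T)}{C\max(\rad(\T),\omega(\T))},
\]
then with probability at least $1-e^{-\eta}$,
\[
\sup_{x\in\T}\bigl|\norm{Ax}^2-\norm{x}^2\bigr|\le\max(\delta,\delta^2)\cdot\rad(\T)^2.
\]
\end{theorem}

It is easier to work with norms than with their squares, because small and large distortions can then be treated together. We therefore prove the following stronger statement.

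\begin{theorem}\label{thm:dev}
Let $H$ have MRIP$(\delta,s)$, let $\T\subset\R^n$ be nonempty and bounded, and let $t\ge s$. With probability at least $1-e^{-t}$,
\[
\sup_{x\in\T}\bigl|\norm{Ax}-\norm{x}\bigr|\le C_0\frac{\delta}{\sqrt s}\left(\omega(\T)+\sqrt t\,\rad(\T)\right),
\]
where $C_0$ is an absolute constant.
\end{theorem}

For $s=1$, Mendelson \cite{Men} obtained a bound for squared norms with this type of tail. His bound carries a factor $\max(1,\delta^2\log(n\delta^2))$, which does not appear here. The application to subsampled orthogonal matrices in \cite[Theorem 3.3]{ORS} uses only the statement of Theorem \ref{thm:main} and known RIP estimates, so we do not repeat it.

Let us compare our argument with the earlier ones. The proof in \cite{ORS} takes its covers of $\T$ from the majorizing measure theorem and applies the Krahmer--Ward theorem, extended to distortions above one, to each cover. It cuts the chain where the distortion reaches one, bounds the resulting terms separately, and needs a further case when that level is never reached. The Krahmer--Ward theorem in turn relies on a block decomposition and a tail bound for Rademacher chaos. The proof in \cite{Men} also uses majorizing measures and cuts the chain, and it controls the links by decoupling, nets and block decompositions. Here one moment comparison (Lemma \ref{lem:pair}) does the work of the Krahmer--Ward theorem, and an identity in the plane (Lemma \ref{lem:slope}) removes the cut and the cases. The mean width then comes out of a telescoping sum inside the chaining argument itself.

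Several of the ideas have earlier sources. Random sparsification is in the spirit of Maurey's empirical method \cite{Pisier}. Exchanging variables one at a time is Lindeberg's device, and Achlioptas \cite{Ach} used comparison of even moments to analyze random projections. The plan of showing that $\norm{Ax}-\norm{x}$ has subgaussian increments is due to Schechtman \cite{Sch} and to Liaw, Mehrabian, Plan and Vershynin \cite{LMPV} for independent rows. Plan and Vershynin \cite{PV} carried it out for independent columns.

The chaining step owes most to Zadik's recent proof of the majorizing measure theorem \cite{Zadik}, which builds on work of Liu \cite{Liu}. The use of nearest points to noisy observations comes from there, and our inequality \eqref{eq:area} is a dyadic form of his area identity, with essentially his proof. Pathak and Zhivotovskiy \cite{PZ} independently found a closely related identity. Chaining with relative entropy in place of union bounds appears in \cite{AB,AAV}, and with random chains in \cite{ZTL}. Pathwise bounds of the form \eqref{eq:path} go back to Garsia, Rodemich and Rumsey \cite{GRR}. What we add in this step is a direct comparison of all the chains with one explicit random walk. It avoids the priors, the I--MMSE formula, the rate--distortion integral and the minimax argument of \cite{Zadik}. None of the results just mentioned is assumed in the proof.

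\section{Proofs}
We first check that Theorem \ref{thm:dev} implies Theorem \ref{thm:main}, and then turn to the proof of Theorem \ref{thm:dev}. We write
\[
Z(x)=\norm{Ax}-\norm{x}.
\]
Constants are explicit for ease of checking and have not been optimized.

\subsection{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:dev}}\label{sec:deduce}
Take $C=6C_0$ and apply Theorem \ref{thm:dev} with distortion $\tilde\delta$ and $t=s$. With probability at least $1-e^{-s}\ge1-e^{-\eta}$, every $x\in\T$ satisfies
\[
|Z(x)|\le C_0\tilde\delta\,(\omega(\T)+\rad(\T))\le\tfrac13\delta\rad(\T).
\]
On this event,
\[
\bigl|\norm{Ax}^2-\norm{x}^2\bigr|\le|Z(x)|\bigl(2\norm{x}+|Z(x)|\bigr)\le\left(\tfrac23\delta+\tfrac19\delta^2\right)\rad(\T)^2\le\phi(\delta)\rad(\T)^2,
\]
as required. In the rest of the paper $H$ has MRIP$(\delta,s)$, so that \eqref{eq:reg} holds.

\subsection{Connection between random signs and sparse vectors}
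The next lemma is the only place where we use the hypothesis on $H$. We write $\norm{X}_{L_q}=(\E|X|^q)^{1/q}$.

\begin{lemma}\label{lem:pair}
For all unit vectors $u,v\in\R^n$ and every integer $k\ge s$,
\[
\bigl\|\ip{Au}{Av}-\ip{u}{v}\bigr\|_{L_{2k}}\le90\,\phi(\rho\sqrt k).
\]
\end{lemma}

\begin{proof}
Put $M=H^*H-I$ and $P(y)=\sum_{i\ne j}M_{ij}u_iv_jy_iy_j$. Then
\[
\ip{Au}{Av}-\ip{u}{v}=P(\varepsilon)+\sum_iM_{ii}u_iv_i,
\]
and by \eqref{eq:reg} the last sum is at most $\phi(\rho\sqrt k)$ in absolute value.

Let $w_i=(u_i^2+v_i^2)/2$, so that $\sum_iw_i=1$. Coordinates with $w_i=0$ play no role and we discard them. Set $p_i=\min(1,kw_i)$. Independently of each other and of $\varepsilon$, let $\xi_i$ equal $\pm p_i^{-1/2}$ with probability $p_i/2$ each, and $0$ otherwise. The odd moments of $\xi_i$ vanish, and $\E\xi_i^{2r}=p_i^{1-r}\ge1$ for integers $r\ge1$. By the binomial theorem,
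\[
\E(a+b\varepsilon_i)^{2k}\le\E(a+b\xi_i)^{2k}\qquad\text{for all }a,b\in\R.
\]
Since $P$ is affine in each variable, we may exchange the variables one at a time, conditioning on the others, to obtain
\begin{equation}\label{eq:swap}
\norm{P(\varepsilon)}_{L_{2k}}\le\norm{P(\xi)}_{L_{2k}}.
\end{equation}

Let $S$ be the support of $\xi$ and $N=|S|$. The vectors $U=(\xi_iu_i)_i$ and $V=(\xi_iv_i)_i$ are supported on $S$, and
\[
\norm{U}\norm{V}\le\sum_i\xi_i^2w_i=\sum_{i\in S}\max(w_i,1/k)\le1+N/k.
\]
By \eqref{eq:reg}, the submatrix of $M$ on $S\times S$ has norm at most $\phi(\rho\sqrt{k+N})\le(1+N/k)\phi(\rho\sqrt k)$. Deleting its diagonal at most doubles the norm. Since $1+N/k\le4e^{N/(4k)}$, we get
\[
|P(\xi)|=\Bigl|\sum_{i\ne j}M_{ij}U_iV_j\Bigr|\le2(1+N/k)^2\phi(\rho\sqrt k)\le32\,e^{N/(2k)}\phi(\rho\sqrt k).
\]
Finally $\E e^N=\prod_i(1+(e-1)p_i)\le e^{2k}$, because $\sum_ip_i\le k$. So the right side of \eqref{eq:swap} is at most $32e\,\phi(\rho\sqrt k)$, and $32e+1\le90$.
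\end{proof}

\subsection{Notation for the random chains}\label{sec:chains}
Let $\T$ be a finite subset of the unit ball. Let $\pi(y)$ be the point of $\T$ nearest to $y\in\R^n$, with ties broken by a fixed ordering. Put $\sigma_j=2^{-j}/\sqrt t$ for $j\ge0$. Let $g_1,g_2,\dots$ be independent standard Gaussian vectors, and let $\E_g$ denote expectation over them with $D$ held fixed.

The \emph{chain of a point} $x\in\T$ is defined by
\[
z_0=0,\qquad y_j=x+\sigma_jg_j,\qquad z_j=\pi(y_j)\qquad(j\ge1).
\]
We record its accuracy in the quantities
\[
d_j=\E_g\norm{z_j-x}^2\qquad\text{and}\qquad\Gamma=\sum_{j\ge0}\frac{d_j}{\sigma_j}.
\]
The \emph{reference walk} follows the same rule, with its own last position in place of $x$:
\[
z_0'=0,\qquad y_j'=z'_{j-1}+\sigma_jg_j,\qquad z_j'=\pi(y_j')\qquad(j\ge1).
\]
The reference walk does not depend on $x$. This is what will make our bound uniform over $\T$.

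\subsection{Proof of Theorem \ref{thm:dev}}
By scaling we may assume $\rad(\T)=1$, the case $\T=\{0\}$ being trivial. Until the last step, we let $\T$ be any finite subset of the unit ball. Put $K=3000\rho$ and define the normalized slope
\[
\Delta(x,y)=\frac{|Z(x)-Z(y)|}{K\norm{x-y}},\qquad\Delta(x,x)=0.
\]
We need one fact about it, which we derive from Lemma \ref{lem:pair} in Section \ref{sec:slope}.

\begin{lemma}\label{lem:slope}
For all $x,y\in\R^n$ we have $\E\exp(\Delta(x,y)^2)\le e^{3s}$.
\end{lemma}

Fix $D$ and $x\in\T$. Since $\T$ is finite and $\sigma_j\to0$, the probability that $z_j=x$ tends to one. Hence $Z(x)=\sum_{j\ge1}\E_g[Z(z_j)-Z(z_{j-1})]$. The inequalities $ab\le a^2/(4\sigma_j)+\sigma_jb^2$ and $\E_g\norm{z_j-z_{j-1}}^2\le2d_{j-1}+2d_j$ now give
\begin{equation}\label{eq:split}
\frac{|Z(x)|}{K}\le\sum_{j\ge1}\frac{d_{j-1}+d_j}{2\sigma_j}+\sum_{j\ge1}\sigma_j\E_g\Delta(z_{j-1},z_j)^2.
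\end{equation}
We treat the two sums in turn.

\subsubsection{Bounding the first sum in \eqref{eq:split}}
The first sum is at most $\frac32\Gamma$. To bound $\Gamma$, define for $r>0$
\[
h(r)=\E_g\max_{z\in\T}\Bigl[\ip{g}{z-x}-\frac{\norm{z-x}^2}{2r}\Bigr].
\]
Taking $z=x$ shows $h\ge0$, and dropping the quadratic term shows $h\le\omega(\T)$. By completing the square, the maximum is attained at $\pi(x+rg)$. Using the maximizer for $r=\sigma_j$ as a candidate for $r=\sigma_{j-1}=2\sigma_j$ gives
\[
h(\sigma_{j-1})\ge h(\sigma_j)+\frac{d_j}{4\sigma_j}\qquad(j\ge1).
\]
Summing over $j$ and using $d_0\le1$, we obtain
\begin{equation}\label{eq:area}
\Gamma\le4\omega(\T)+\sqrt t.
\end{equation}

\subsubsection{Bounding the second sum in \eqref{eq:split}}
We compare the chain of $x$ with the reference walk. Set
\[
W_j=\E_g\exp\bigl(\Delta(z'_{j-1},z'_j)^2\bigr)\qquad\text{and}\qquad W=\sum_{j\ge1}2^{-j}W_j.
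\]
These depend on $D$ but not on $x$. Let $R_j$ be the density of $(y_1',\dots,y_j')$ divided by the density of $(y_1,\dots,y_j)$, both evaluated at $(y_1,\dots,y_j)$. Each density is a product of Gaussian kernels, so
\[
-\log R_j=\sum_{i=1}^j\frac{\norm{y_i-z_{i-1}}^2-\norm{y_i-x}^2}{2\sigma_i^2}.
\]
Since $y_i-x=\sigma_ig_i$ is centered and independent of $z_{i-1}$, the $i$th numerator has mean $d_{i-1}$. Jensen's inequality, followed by a change of measure, therefore gives
\[
\E_g\Delta(z_{j-1},z_j)^2-\sum_{i=1}^j\frac{d_{i-1}}{2\sigma_i^2}\le\log\E_g\Bigl[R_j\exp\bigl(\Delta(z_{j-1},z_j)^2\bigr)\Bigr]=\log W_j.
\]
Multiply by $\sigma_j$ and sum over $j$. As $\sum_{j\ge i}\sigma_j=2\sigma_i$ and the logarithm is concave,
\begin{equation}\label{eq:second}
\sum_{j\ge1}\sigma_j\E_g\Delta(z_{j-1},z_j)^2\le\sum_{i\ge1}\frac{d_{i-1}}{\sigma_i}+\sum_{j\ge1}\sigma_j\log W_j\le2\Gamma+\frac{\log W}{\sqrt t}.
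\end{equation}

\subsubsection{Completing the proof of Theorem \ref{thm:dev}}
Combining \eqref{eq:split}, \eqref{eq:area} and \eqref{eq:second}, we find that for every choice of signs
\begin{equation}\label{eq:path}
\max_{x\in\T}\frac{|Z(x)|}{K}\le14\,\omega(\T)+\frac72\sqrt t+\frac{\log W}{\sqrt t}.
\end{equation}
The reference walk is independent of $D$, so Lemma \ref{lem:slope} gives $\E W\le e^{3s}\le e^{3t}$. By Markov's inequality, $\log W\le4t$ with probability at least $1-e^{-t}$, and then
\[
\max_{x\in\T}|Z(x)|\le14K\bigl(\omega(\T)+\sqrt t\bigr).
\]
If $\T$ is infinite, apply this to an increasing sequence of finite subsets whose union is dense in $\T$, bounding their widths by $\omega(\T)$. The resulting events decrease and each has probability at least $1-e^{-t}$. Since $Z$ is continuous, the bound holds for all of $\T$ on their intersection. As $K=3000\,\delta\sqrt{2/s}$, the theorem follows with $C_0=60000$. \qed

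\subsubsection{Proof of Lemma \ref{lem:slope}}\label{sec:slope}
Let $x\ne y$. Choose a two-dimensional subspace containing $x$ and $y$, and identify it with $\R^2$ through an orthonormal basis $u_1,u_2$. Let $B$ be the positive semidefinite square root of the $2\times2$ matrix $(\ip{Au_i}{Au_j})_{i,j}$, and put $\tau=\norm{B-I}$. On this plane $\norm{Az}=\norm{Bz}$. Define
\[
a=\frac{B(x+y)}{\norm{Bx}+\norm{By}},\qquad b=\frac{x+y}{\norm{x}+\norm{y}},\qquad\lambda=\frac{\norm{Bx}+\norm{By}}{\norm{x}+\norm{y}},
\]
with $a=0$ if its denominator vanishes. Then $\norm{a},\norm{b}\le1$, $|\lambda-1|\le\tau$ and $Bb=\lambda a$. Also $\norm{Bx}-\norm{By}=\ip{x-y}{Ba}$ and $\norm{x}-\norm{y}=\ip{x-y}{b}$. Therefore
\begin{equation}\label{eq:plane}
|Z(x)-Z(y)|=|\ip{x-y}{Ba-b}|=\bigl|\ip{x-y}{(B-I)(a+b)+(1-\lambda)a}\bigr|\le3\tau\norm{x-y}.
\end{equation}

It remains to bound $\tau$. Each eigenvalue $\beta\ge0$ of $B$ satisfies $\phi(|\beta-1|)\le|\beta^2-1|$, so
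\[
\phi(\tau)\le\norm{B^2-I}\le\sum_{i,j=1}^2\bigl|\ip{Au_i}{Au_j}-\ip{u_i}{u_j}\bigr|.
\]
By Lemma \ref{lem:pair}, $\norm{\phi(\tau)}_{L_{2k}}\le360\,\phi(\rho\sqrt k)$ for every integer $k\ge s$. Put $Y=(\tau/(1000\rho))^2$, so that $\Delta(x,y)^2\le Y$ by \eqref{eq:plane}. For every integer $k\ge s$, Markov's inequality gives
\[
\Prob(Y>k)\le\Prob\bigl(\phi(\tau)>1000\,\phi(\rho\sqrt k)\bigr)\le0.36^{2k}\le e^{-2k}.
\]
Since $s\ge1$, we conclude that
\[
\E e^Y\le e^{\lceil s\rceil}+\sum_{k\ge\lceil s\rceil}e^{k+1}e^{-2k}\le e^{s+1}+2\le e^{3s}.
\]
This proves the lemma, and with it Theorems \ref{thm:dev} and \ref{thm:main}. \qed

\begin{remark}
If one grants the majorizing measure theorem, as the earlier proofs do, then Lemmas \ref{lem:pair} and \ref{lem:slope} give Theorem \ref{thm:main} without the random chains. Talagrand's comparison theorem \cite[Theorem 2.4.12]{Tal14}, applied to $\T\cup\{0\}$, states that a continuous process with $f(0)=0$ and $\E\exp(|f(x)-f(y)|^2/\norm{x-y}^2)\le e^4$ for all $x\neq y$ satisfies $\E\sup_\T|f|\le C_1(\omega(\T)+\rad(\T))$, with $C_1$ absolute. By Lemma \ref{lem:slope} and Jensen's inequality, $f=Z/(K\sqrt s)$ meets this hypothesis conditionally on any event of probability at least $e^{-s}$. Hence the event $\{\sup_\T|f|>C_1(\omega(\T)+\rad(\T))\}$ has probability less than $e^{-s}$, which is all that Section \ref{sec:deduce} uses.
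\end{remark}

\end{document}
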